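\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{A short proof of the $d^2$ bound on the sum of the $L_1$ influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f\colon \{-1,1\}^n \to [-1,1]$ be a function of degree at most $d$. Filmus, Hatami, Keller and Lifshitz showed that the sensitivity of $f$ at every point, and hence its total $L_1$ influence, is at most $d^2$. Their proof rests on Sarantopoulos's extension of Markov's inequality to Banach spaces. We prove the same bound from first principles in half a page. The sensitivity is the mixed derivative at the origin of a bounded trigonometric polynomial in two angles, and a count of zeros shows that each of the two differentiations costs at most a factor of $d$.
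\end{abstract}

\section{Introduction} \label{sec:introduction}

For a function $f\colon \{-1,1\}^n \to \RR$, write $f_i(\bx) = (f(\bx) - f(\bx \oplus e_i))/2$, where $\bx \oplus e_i$ is $\bx$ with the sign of $x_i$ reversed. The \emph{sensitivity} of $f$ at $\bx$ and the \emph{total $L_p$ influence} of $f$ are
\[
 \Delta(f)(\bx) = \sum_{i=1}^n |f_i(\bx)|, \qquad \Inf^{(p)}[f] = \sum_{i=1}^n \EE_{\bx}\bigl[|f_i(\bx)|^p\bigr].
\]

Suppose that $|f| \leq 1$ and that $f$ has degree at most $d$. Parseval's identity gives $\Inf^{(2)}[f] \leq d$. The question of whether $\Inf^{(1)}[f]$ is also polynomially bounded in $d$ arose in the work of Aaronson and Ambainis~\cite{AA} on quantum query complexity. Ba\v{c}kurs and Bavarian~\cite{BB} obtained the bound $O(d^3)$, and the main theorem of Filmus, Hatami, Keller and Lifshitz~\cite{FHKL} states that
\begin{equation} \label{eq:main}
 \Inf^{(1)}[f] \leq \|\Delta(f)\|_\infty \leq d^2, \qquad \Inf^{(p)}[f] \leq d^{3-p} \quad (1 \leq p \leq 2).
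\end{equation}

\paragraph{Our results} We give a short proof of all of~\eqref{eq:main}, with the same constants and without quoting any result from approximation theory. The idea is to take for $\by$ the vector of signs of the gradient of $f$ at $\bx$, and to consider
\[
 F(s,t) = f(\bx \cos s \cos t + \by \sin s \sin t).
\]
This function is bounded by $1$, has degree at most $d$ in each angle, and satisfies $\partial_s \partial_t F(0,0) = \Delta(f)(\bx)$. It therefore suffices to know that differentiating a trigonometric polynomial of degree $d$ at the origin costs at most a factor of $d$, which takes a few lines to prove. The same argument works for any norm, so the theorem on which the original proof relies comes out as a by-product. We do not revisit the separate bounds of~\cite{FHKL} for homogeneous, symmetric and monotone functions.

\paragraph{Background and earlier proofs} Markov's inequality for univariate polynomials, applied separately to the positive and to the negative terms $f_i(\bx)$, gives only $2d^2$. This weaker bound is noted in~\cite{FHKL}, and it also appears in Turturean's recent proof of the Aaronson--Ambainis conjecture~\cite[Corollary~6.10]{T}. To reach $d^2$, Filmus et al.\ cite Markov's inequality for Banach spaces, due to Sarantopoulos~\cite{S}, and this is where the work in their proof lies.

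Sarantopoulos's argument (see~\cite{H02} for an exposition) has two stages. First, Bernstein's trigonometric inequality, applied along an ellipse inscribed in the unit ball, bounds the derivative at an interior point $\bz$ by $d/\sqrt{1-\|\bz\|^2}$. This estimate blows up at the boundary, where the vertices of the cube lie. The second stage repairs it using Schur's inequality, whose usual proof goes through Lagrange interpolation at the Chebyshev nodes and treats the middle and the ends of the interval separately. Harris~\cite{H10} gave an independent proof, valid also for higher derivatives, based on bivariate Lagrange interpolation and a Christoffel--Darboux identity.

Our proof is closest to that of Sarantopoulos: for fixed $s$, the curve on which we evaluate $f$ is his ellipse. The one lemma that we need is Bernstein's inequality, and the proof we give for it is the classical count of zeros associated with M.~Riesz and de la Vall\'ee Poussin (see~\cite[Section~5.1]{BE}). It is also known that Schur's inequality can be deduced from Bernstein's~\cite{N}. Our contribution is to treat the parameter of the ellipse as a second angle, on an equal footing with the first, so that the desired quantity is a single mixed derivative. The two stages then become two uses of the same lemma, and the proof needs no Schur inequality, no interpolation formula, no Chebyshev polynomials and no case analysis.

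\paragraph{Paper organization} Notation is fixed in Section~\ref{sec:definitions}. The proof of~\eqref{eq:main} is in Section~\ref{sec:general}, and its extension to other norms is in Section~\ref{sec:norms}. Section~\ref{sec:tightness} explains why the argument loses nothing, and Section~\ref{sec:conjectures} recalls a conjecture that it does not reach.

\section{Definitions} \label{sec:definitions}

Expectations are over a uniformly random point of $\{-1,1\}^n$. Throughout, $d \geq 1$ is an integer; for constant functions there is nothing to prove.

\paragraph{Functions} We identify $f\colon \{-1,1\}^n \to \RR$ with the unique multilinear polynomial $\sum_S \hat f(S) \prod_{i \in S} x_i$ that agrees with it on the cube. The \emph{degree} of $f$ is the degree of this polynomial, and $\partial_i f$ is its $i$th partial derivative. Since $f$ is affine in each variable, the maximum of $|f|$ over $[-1,1]^n$ is attained at a vertex. For the same reason, $f_i(\bx) = x_i \, \partial_i f(\bx)$, and so
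\begin{equation} \label{eq:gradient}
 \Delta(f)(\bx) = \sum_{i=1}^n |\partial_i f(\bx)| \qquad \text{for } \bx \in \{-1,1\}^n.
\end{equation}

\paragraph{Trigonometric polynomials} A \emph{trigonometric polynomial of degree at most $d$} is a function $g\colon \RR \to \RR$ given by a real polynomial of total degree at most $d$ in $\cos t$ and $\sin t$. We write $\|g\|_\infty = \max_t |g(t)|$. Substituting $\cos t = (e^{\ii t} + e^{-\ii t})/2$ and $\sin t = (e^{\ii t} - e^{-\ii t})/(2\ii)$ shows that $e^{\ii d t} g(t)$ is a polynomial of degree at most $2d$ in $e^{\ii t}$. Hence a nonzero $g$ has at most $2d$ zeros in $[0,2\pi)$, counted with multiplicity.

\section{Upper bounds} \label{sec:upper-bounds}

\subsection{Upper bound for functions on the cube} \label{sec:general}

We begin with the classical lemma.

\begin{lemma}[Bernstein] \label{lem:bernstein}
If $g$ is a trigonometric polynomial of degree at most $d$, then $|g'(0)| \leq d \|g\|_\infty$.
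\end{lemma}
\begin{proof}
Suppose that $g$ is a counterexample. Then so is its odd part $(g(t) - g(-t))/2$, which has the same derivative at $0$ and no larger norm. After scaling, we may thus assume that
\[
 g(0) = 0, \qquad g'(0) = d, \qquad \|g\|_\infty < 1.
\]
The function $r(t) = \sin(dt) - g(t)$ then has a zero of multiplicity at least two at $0$. It also alternates in sign along the $2d$ points of $(0,2\pi)$ at which $\sin(dt) = \pm 1$, so it has $2d-1$ further zeros between these points. This makes $2d+1$ zeros in $[0,2\pi)$, too many for a nonzero trigonometric polynomial of degree at most $d$.
\end{proof}

\begin{theorem} \label{thm:main}
If $f\colon \{-1,1\}^n \to [-1,1]$ has degree at most $d$, then $\Inf^{(1)}[f] \leq \|\Delta(f)\|_\infty \leq d^2$.
\end{theorem}
\begin{proof}
The first inequality holds because $\Inf^{(1)}[f]$ is the average of $\Delta(f)$. For the second, fix $\bx \in \{-1,1\}^n$, choose $\by \in \{-1,1\}^n$ so that $y_i \, \partial_i f(\bx) = |\partial_i f(\bx)|$ for all $i$, and let
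\[
 F(s,t) = f(\bx \cos s \cos t + \by \sin s \sin t).
\]
Every coordinate of the argument of $f$ has the form $\pm\cos(s \pm t)$, and so $|F| \leq 1$. For fixed $s$, the function $F(s,\cdot)$ is a trigonometric polynomial of degree at most $d$. By Lemma~\ref{lem:bernstein}, its derivative at $t = 0$,
\[
 G(s) = \sin s \cdot \sum_{i=1}^n y_i \, (\partial_i f)(\bx \cos s),
\]
satisfies $|G(s)| \leq d$. Since each $\partial_i f$ has degree at most $d-1$, the function $G$ is itself a trigonometric polynomial of degree at most $d$. Using~\eqref{eq:gradient} and Lemma~\ref{lem:bernstein} once more,
\[
 \Delta(f)(\bx) = \sum_{i=1}^n y_i \, \partial_i f(\bx) = G'(0) \leq d \|G\|_\infty \leq d^2. \qedhere
\]
\end{proof}

As in~\cite{FHKL}, the remaining values of $p$ are handled by interpolating between $p = 1$ and $p = 2$.

\begin{proposition} \label{pro:Lp}
If $f\colon \{-1,1\}^n \to [-1,1]$ has degree at most $d$ and $1 \leq p \leq 2$, then $\Inf^{(p)}[f] \leq d^{3-p}$.
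\end{proposition}
\begin{proof}
The Fourier expansion of $f_i$ consists of the monomials of $f$ that contain $x_i$, so Parseval's identity gives $\Inf^{(2)}[f] = \sum_S |S| \hat f(S)^2 \leq d \EE[f^2] \leq d$. By the weighted AM--GM inequality, $a^p \leq (2-p) a + (p-1) a^2$ for all $a \geq 0$. Taking $a = d |f_i(\bx)|$, summing over $i$ and averaging over $\bx$, we get
\[
 d^p \Inf^{(p)}[f] \leq (2-p) \, d \Inf^{(1)}[f] + (p-1) \, d^2 \Inf^{(2)}[f] \leq (2-p) d^3 + (p-1) d^3 = d^3. \qedhere
\]
\end{proof}

This completes the proof of~\eqref{eq:main}.

\subsection{Upper bound for arbitrary norms} \label{sec:norms}

The proof of Theorem~\ref{thm:main} uses very little about the cube. It also yields the result cited in~\cite{FHKL}, whose case $n = 1$ is Markov's inequality on the whole interval $[-1,1]$.

\begin{proposition}[Sarantopoulos] \label{pro:norms}
Let $\|\cdot\|$ be a norm on $\RR^n$, and let $P$ be a real polynomial of degree at most $d$ with $|P| \leq 1$ on the unit ball. If $\|\bx\|, \|\by\| \leq 1$, then $|\langle \nabla P(\bx), \by \rangle| \leq d^2$. If moreover $\|\bx\| < 1$, then $|\langle \nabla P(\bx), \by \rangle| \leq d/\sqrt{1-\|\bx\|^2}$.
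\end{proposition}
\begin{proof}
By the Cauchy--Schwarz inequality, $|\cos s \cos t| + |\sin s \sin t| \leq 1$. Hence $\bx \cos s \cos t + \by \sin s \sin t$ always lies in the unit ball. As before, two applications of Lemma~\ref{lem:bernstein} show that $G(s) = \sin s \cdot \langle \nabla P(\bx \cos s), \by \rangle$ satisfies $|G| \leq d$ and $|G'(0)| \leq d^2$. The latter is the first claim. For the second claim, write $\bx = \bx' \cos s$ with $\|\bx'\| = 1$ and $\cos s = \|\bx\|$, and use the bound $|G(s)| \leq d$ for the pair $\bx', \by$.
\end{proof}

\section{Tight examples} \label{sec:tightness}

Let $T_d$ be the Chebyshev polynomial, defined by $T_d(\cos\theta) = \cos(d\theta)$.

\paragraph{Functions approaching the pointwise bound} The following example is from~\cite{FHKL}. The function $f(\bx) = T_d(\frac{x_1 + \cdots + x_n}{n})$ on $\{-1,1\}^n$ is bounded by $1$ and has degree at most $d$. Its sensitivity at $(1,\ldots,1)$ is $\frac{n}{2} |T_d(1) - T_d(1 - \frac{2}{n})|$, which tends to $T_d'(1) = d^2$ as $n \to \infty$. So the bound on $\|\Delta(f)\|_\infty$ in Theorem~\ref{thm:main} cannot be lowered.

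\paragraph{Equality in both steps} Consider $P(z_1,z_2) = (T_d(z_1) - T_d(z_2))/2$ on the square $[-1,1]^2$, with $\bx = (1,1)$ and $\by = (1,-1)$. Our substitution turns $P$ into
\[
 F(s,t) = \frac{\cos(d(s-t)) - \cos(d(s+t))}{2} = \sin(ds) \sin(dt),
\]
the product of two copies of the extremal function in Lemma~\ref{lem:bernstein}. The example also shows how the factor of $2$ mentioned in the introduction is avoided. In the variables $\alpha = s-t$ and $\beta = s+t$, the two groups of coordinates contribute $-\partial_\alpha^2 F$ and $\partial_\beta^2 F$ at the origin. For a general polynomial, each of these alone can be as large as $d^2$. Instead of bounding them separately, the proof uses the factorization $\partial_\beta^2 - \partial_\alpha^2 = \partial_s \partial_t$.

\section{Conjectures} \label{sec:conjectures}

The average of $\Delta(f)$ is believed to be much smaller than the worst case of its maximum.

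\begin{conjecture}[\cite{BB,FHKL}]
Every $f\colon \{-1,1\}^n \to [-1,1]$ of degree at most $d$ satisfies $\Inf^{(1)}[f] \leq d$.
\end{conjecture}

Our argument makes no progress on this conjecture. By the first example of Section~\ref{sec:tightness}, no proof that passes through $\|\Delta(f)\|_\infty$ can improve on $d^2$.

\end{document}
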